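# Exact minimax rates for integrated volatility under infinite-variation jumps, with and without microstructure noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of integrated volatility over the Jacod–Reiß class of Itô semimartingales with jump index $r<2$. Without noise, we show that the minimax rate for $r\ge1$ is $(\log n/n)^{1-r/2}$. This closes the gap left by Jacod and Reiß and by Liu. With Gaussian microstructure noise there is a phase transition. The rate is $(\log n/\sqrt n)^{1-r/2}$ for $1\le r<3/2$ and $(\sqrt n\log n)^{-(1-r/2)}$ for $3/2<r<2$. The second rate is attained by a nonlinear multiscale estimator. The noisy rates extend to the integrated covariance of asynchronously observed processes.

## 1. The problem and the results

Let $X$ be an Itô semimartingale on $[0,1]$ with drift $b_t$, spot variance $c_t$ and jump compensator $F_t(dx)\,dt$. For $r\in[0,2)$ and $A>0$, the class $\mathcal S_A^r$ of Jacod and Reiß [8] is defined by

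$$|b_t|+c_t+\int(|x|^r\wedge1)\,F_t(dx)\le A\quad\text{for all }t.$$

We want to estimate $\mathrm{IV}=\int_0^1c_t\,dt$ from

$$Y_j=X_{j/n}+\eta_n\xi_j,\qquad j=0,\dots,n,$$

where the $\xi_j$ are i.i.d. standard normal and independent of $X$. There are two cases.

* In the *noise-free case*, $\eta_n=0$, and we put $m=1$.
* In the *noisy case*, $\eta_n=\eta n^{-\gamma}$ with known $\eta>0$ and $0\le\gamma<1/2$, and we put $m=\lceil\eta_n\sqrt n\rceil$.

The effective sample size is $N=n/m$. Thus $N=n$ without noise, and $N\asymp\sqrt n$ for noise of fixed size.

We call $\rho_n$ an *upper rate* if some estimators satisfy $\hat T-\mathrm{IV}=O_P(\rho_n)$ uniformly over the class. We call it a *lower rate* if, for some $c>0$,

$$\liminf_n\ \inf_{\hat T}\ \sup_{X}\ P(|\hat T-\mathrm{IV}|\ge c\rho_n)\ge c .$$

A sequence that is both is the *minimax rate*.

### Best previous results

*Without noise.* Jacod and Reiß [8] proved the lower rate $n^{-1/2}\vee(n\log n)^{-(1-r/2)}$ and attained it over the subclass of Lévy processes. Over $\mathcal S_A^r$ with $r\ge1$, their upper rate is $n^{-(1-r/2)+\delta}$ for every $\delta>0$. They asked whether the Lévy rate holds over the whole class. Liu [12, Corollary 3.9] recently showed that it does not, by proving the lower rate $n^{-(1-r/2)}$ for $r>1$. The minimax rate remained undetermined.

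*With noise.* The parametric lower rate $N^{-1/2}$ is due to Gloter and Jacod [4]. Truncated pre-averaging attains it for jumps of finite variation, also under asynchronous sampling [10]. Results for infinite variation, such as [2, 9], assume more structure, for instance regular volatility or stable-like jumps. For $\mathcal S_A^r$ I know of no lower bound beyond the parametric one and those inherited from the noise-free case.

### New results

**Theorem 1.** For every $A>0$, the minimax rate for $\mathrm{IV}$ over $\mathcal S_A^r$ is as follows.

| | noise-free | noisy |
|---|---|---|
| $0\le r<1$ | $N^{-1/2}$ | $N^{-1/2}$ |
| $1\le r<3/2$ | $(\log N/N)^{1-r/2}$ | $(\log N/N)^{1-r/2}$ |
| $r=3/2$ | $(\log N/N)^{1/4}$ | between $(N\log N)^{-1/4}$ and $(\log N/N)^{1/4}$ |
| $3/2<r<2$ | $(\log N/N)^{1-r/2}$ | $(N\log N)^{-(1-r/2)}$ |

The first row is essentially known and is included for completeness. The other rows are new. In particular, the parametric rate already fails at $r=1$. For $r>3/2$, the noisy rate is not the noise-free rate with $n$ replaced by $N$. In the single noisy case $r=3/2$, I determine the polynomial order but not the logarithmic factor.

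**Corollary 2.** Consider bivariate Itô semimartingales $(X^1,X^2)$ whose components lie in $\mathcal S_A^r$ and have jumps bounded by 1. Each component is observed at its own deterministic times, which include 0 and 1 and have spacings in $[1/(Dn),D/n]$ for a fixed $D$. The observation errors are independent $N(0,\eta^2)$ with $\eta>0$. Then the noisy column of Theorem 1, with $N=\sqrt n$, holds for the integrated covariance $\int_0^1c^{12}_t\,dt$.

### Method

A related construction is the generalized multiscale estimator of Bibinger [1], which builds on Zhang [14] and Hayashi and Yoshida [5]. Increments are widened outwards until they cover the interval of interest. They are then taken at many scales and combined with weights that preserve the signal and cancel the nuisance terms.

Section 4 treats individual jumps in a similar way. The weights depend on a complex parameter, and extrapolation in that parameter estimates a nonlinear function of the jump. Section 5 uses cancelling weights on probability laws, to imitate jumps by continuous martingales.

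I also use truncation [13], pre-averaging [7], the choice of frequency in [8], and the moment-matching and Hermite-polynomial methods of [3, 11].

## 2. Preliminaries

Put
$$\varepsilon=N^{r/2-1},\qquad \ell=\sqrt{\log N}.$$
The two nonparametric rates in Theorem 1 are $\varepsilon\ell^{2-r}$ and $\varepsilon\ell^{r-2}$. Throughout, $n$ is large, constants do not depend on $n$ or $X$, and stochastic bounds are uniform over the class. "With high probability" means with probability tending to one.

**Rescaling.** Replace $X_t$ by $\sqrt N X_{t/N}$, $0\le t\le N$, and keep the same letters. Then $\mathrm{IV}=N^{-1}\int_0^Nc_t\,dt$, and the observation times are the *grid points* $j/m$. The noise variance is $\sigma^2m$, where $\sigma=0$ in the noise-free case and $\sigma\in[1/2,1]$ in the noisy case. With $\langle x\rangle=|x|\wedge\sqrt N$, and with the drift defined by truncation at $\sqrt N$,

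$$|b_t|\le AN^{-1/2},\qquad c_t\le A,\qquad \int\langle x\rangle^rF_t(dx)\le A\varepsilon .$$

The compensation formula gives, for deterministic sets $E$ and sums over jump times,

$$\mathbb E\sum_{t\in E}\langle\Delta X_t\rangle^r\le A\varepsilon|E|,\qquad \mathbb E\sum_{s<t\le s+5}\langle\Delta X_s\rangle^r\langle\Delta X_t\rangle^r\le5A^2\varepsilon^2N. \tag{1}$$

**Marked jumps.** Fix a level $y\le\ell$ with $\varepsilon y^{-r}\le N^{-c_0}$ for some $c_0>0$. Call a jump *marked* if its modulus exceeds $y$, and let $X^\circ$ be $X$ minus its marked jumps. Then $X^\circ=X_0+\int b^\circ dt+M$. Here $M$ is a martingale with jumps bounded by $y$ and predictable variation $\int(c+c')\,dt$, and

$$|b^\circ|\le C(N^{-1/2}+\varepsilon y^{1-r}),\qquad 0\le c'\le A\varepsilon y^{2-r}. \tag{2}$$

**Lemma 3.** There are constants $C,K_0$ such that, with high probability:

(a) $|X^\circ_t-X^\circ_s|\le C(\ell\sqrt{t-s}+y)$ for all grid points with $0\le t-s\le5$;

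(b) every interval of length 5 contains at most $K_0$ marked jumps.

*Proof.* (a) There are $O(N^4)$ pairs of grid points. The drift is handled by (2), and the continuous part of $M$ by its Gaussian tail bound. For the discontinuous part $M^d$, take $\theta=\pm c_0(\log N)/y$. For $|x|\le y$,
$$e^{\theta x}-1-\theta x\le(x/y)^2N^{c_0}.$$
The exponential supermartingale therefore gives $\mathbb E\exp\{\theta(M^d_t-M^d_s)\}\le e^{5A}$. Hence $P(|M^d_t-M^d_s|>Cy)\le2e^{5A}N^{-c_0C}$, and we take $C$ large.

(b) The expected number of increasing $K$-tuples of marked jump times in $[j,j+6]$ is at most $(6AN^{-c_0})^K$. Take $K$ large and sum over integers $j$. ∎

**Weighted increments.** For a Lipschitz function $h$ supported in $[1,N-1]$, put $\bar h(t)=h(\lceil mt\rceil/m)$ and

$$X[h]=\int\bar h\,dX,\qquad Y[h]=\sum_jh(j/m)(Y_j-Y_{j-1}).$$

By summation by parts and Cauchy–Schwarz,

$$Y[h]-X[h]\ \text{ is centred Gaussian with variance at most }\ \sigma^2\!\int (h')^2. \tag{3}$$

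Suppose $h$ is unimodal, takes values in $[0,1]$, and has support of length $\lambda\le4$. Integrating over its level sets shows that, on the event of Lemma 3,

$$|X^\circ[h]|\le C\big(\ell\sqrt{\lambda+1/m}+y\big). \tag{4}$$

**Cells.** Let $1/m\le v\le w\le1$. Define

$$g_i(t)=\begin{cases}\sin\frac{\pi(t-iw)}{2v},& iw\le t\le iw+v,\\ 1,& iw+v\le t\le(i+1)w,\\ \cos\frac{\pi(t-(i+1)w)}{2v},&(i+1)w\le t\le(i+1)w+v,\end{cases}$$

and $g_i=0$ elsewhere. Sums over $i$ run over $3\le iw\le N-4$. Then $\int(g_i')^2\le C/v$, and $\sum_i\bar g_i^2=1$ outside a bounded neighbourhood of the endpoints. The *cell* $i$ is the interval $\{\bar g_i>0\}$. Cells $i$ and $i'$ are disjoint if $|i-i'|\ge2$. Write $U_i=X[g_i]$ and $U_i^\circ=X^\circ[g_i]$.

**Lemma 4.** Suppose that either $(w,y)=(1,\ell)$, or $y=\sqrt w$ and $w$ is a fixed negative power of $N$. Then

$$N^{-1}\sum_i(U_i^\circ)^2=\mathrm{IV}+O_P(N^{-1/2}+\varepsilon y^{2-r}). \tag{5}$$

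In the second case, with high probability,

$$\sup_t\sum_{i:\,|iw-t|\le5}(U_i^\circ)^2\le C. \tag{6}$$

*Proof.* For $p\ge2$, the Burkholder–Kunita inequality gives
$$\mathbb E|M[g_i]|^p\le C_p(w^{p/2}+w\varepsilon y^{p-r})\le C_p'w^{p/2}.$$
The variables $\zeta_i=M[g_i]^2-\int\bar g_i^2(c+c')\,dt$ form martingale differences along even $i$ and along odd $i$. So $\|\sum_i\zeta_i\|_2\le C\sqrt N$.

Let $b_*$ be the bound on $|b^\circ|$ in (2). The drift changes the left side of (5) by at most
$$C(\sqrt w\,b_*+wb_*^2)\le C'(N^{-1/2}+\varepsilon y^{2-r})$$
in $L^1$. The term $c'$ contributes $O(\varepsilon y^{2-r})$, and the endpoints contribute $O(1/N)$. This proves (5).

By Burkholder's inequality, a sum of $O(1/w)$ consecutive $\zeta_i$ has $L^p$ norm at most $C_p\sqrt w$. A union bound over $O(N)$ intervals, with $p$ large, gives (6). ∎

## 3. The truncation bound

**Proposition 5.** In both cases and for all $r\in[0,2)$, the sequence $N^{-1/2}+\varepsilon\ell^{2-r}$ is an upper rate.

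*Proof.* Take $w=v=1$ and $y=\ell$. Let $e_i=Y[g_i]-U_i$, and let $s_i^2\le C$ be its known variance. For a large constant $B$, put

$$\hat T_1=N^{-1}\sum_i\big(Y[g_i]^2-s_i^2\big)\mathbf 1\{|Y[g_i]|\le B\ell\}.$$

By (3) and (4), with high probability $|U_i^\circ+e_i|\le B\ell$ for all $i$. On this event, the $i$th summand equals $(U_i^\circ+e_i)^2-s_i^2$ if the cell has no marked jump. Otherwise it differs from this by at most $C\ell^2$. By (1), the total difference, divided by $N$, is $O_P(\varepsilon\ell^{2-r})$.

Given $X$, the variables $2U_i^\circ e_i+e_i^2-s_i^2$ are centred and have bounded range of dependence. Their second moments are bounded, so their average is $O_P(N^{-1/2})$. Now apply (5). ∎

## 4. The multiscale estimator

**Proposition 6.** In the noisy case with $3/2<r<2$, the sequence $\varepsilon\ell^{r-2}$ is an upper rate.

In this section, $a\preceq b$ means $a\le C\ell^Cb$. A term is *negligible* if it is $O_P(\varepsilon N^{-c})$ for some $c>0$.

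### 4.1 Construction

For an integer $k\ge3$ and a constant $\kappa\in(0,1]$, put

$$w=\varepsilon^{1/(k-5/4)},\quad \varrho=w^{1/(8k)},\quad v=\varrho w,\quad y=\sqrt w,\quad L=\lfloor\log_2\varrho^{-1/2}\rfloor,\quad u=\kappa\ell .$$

Fix $k$ so large that $w^2\ge1/m$ and

$$N^{3/2-r}w^{-13/4}\ \text{ is a negative power of }N. \tag{7}$$

This is possible because $m$ grows like a power of $N$ and $r>3/2$. Since $\varepsilon y^{-r}\le w^{3/4}$, Lemmas 3 and 4 apply. The constant $\kappa$ is chosen after Lemma 7.

**A band-limited truncation.** Choose a real even $\vartheta\in C_c^\infty(-1,1)$ with integral 1 and vanishing moments of orders $1,\dots,2k-3$. Let $\chi(x)=\int e^{\mathrm i\omega x}\vartheta(\omega)\,d\omega$, and put

$$f(x)=x^2\chi(ux)=x^2-x^{2k}G(x),\qquad G(x)=\frac{1-\chi(ux)}{x^{2k-2}}.$$

The rapid decay of $\chi$ and Taylor's formula with integral remainder give

$$|f(x)|\le C(x^2\wedge u^{-2}),\qquad G(x)=\int e^{\mathrm i\omega x}\mu(d\omega). \tag{8}$$

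Here $\mu$ is a real even measure on $[-u,u]$ with total variation at most $Cu^{2k-2}\preceq1$. We shall estimate $N^{-1}\sum_if(U_i)$.

**Widened increments.** For $0\le l\le L$, let $h_{i,l}$ equal 1 on the support of $g_i$ and fall linearly to 0 over a length $2^{-l}$ on each side. The *window* $i$ is $\{\bar h_{i,0}>0\}$, which has length at most 5. Put

$$d_{i,0}=X[h_{i,0}],\qquad d_{i,l}=X[h_{i,l}-h_{i,l-1}]\quad(l\ge1),\qquad D_i(z)=\sum_{l=0}^Ld_{i,l}z^l .$$

Thus $D_i(z)$ combines the increments $X[h_{i,l}]$ with weights $(1-z)z^l$ for $l<L$ and $z^L$ for $l=L$. These weights sum to one. A jump in cell $i$ therefore enters $D_i(z)$ with coefficient one, for every $z\in\mathbb C$.

**Three copies of the data.** Generate independent centred Gaussian variables $\zeta_j^{(1)},\zeta_j^{(2)},\zeta_j^{(3)}$ of variance $3\sigma^2m$, and let $\bar\zeta_j$ be their average. The samples
$$Y_j^{(a)}=Y_j+\zeta_j^{(a)}-\bar\zeta_j,\qquad a=1,2,3,$$
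are observations of the same $X$ with mutually independent noises of variance $3\sigma^2m$. The randomization can be removed at the end by taking the conditional median of the estimator given $Y$. This at most doubles each error probability.

*Copy 1 selects cells.* Let $\tilde U_i$ and $\tilde d_{i,l}$ be defined as $U_i$ and $d_{i,l}$, with $Y^{(1)}$ in place of $X$. For a large constant $B$, put

$$I_i=\mathbf 1\{|\tilde U_i|\le B\ell v^{-1/2}\text{ and }|\tilde d_{i,l}|\le B\ell2^{l/2}\text{ for }0\le l\le L\}.$$

*Copy 2 estimates powers.* Let $s_i^2$ be the noise variance of $Y^{(2)}[g_i]$, and let $H_j$ be the monic Hermite polynomials for the standard normal law. Put
$$\hat P_{i,j}=s_i^jH_j(Y^{(2)}[g_i]/s_i).$$
Given $X$, this has mean $U_i^j$ and $L^2$ norm at most $C_j(|U_i|+s_i)^j$.

*Copy 3 estimates $G(U_i)$.* Let $\hat D_i(z)$ be $D_i(z)$ computed from $Y^{(3)}$. Let $V_i(z)=\mathbb E(\hat D_i(z)-D_i(z))^2$, which is a known polynomial. For an entire function of $z$, let $\Pi_L$ denote the sum of its Taylor coefficients at 0 of orders $0,\dots,L$. Put

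$$\hat G_i=\int\Pi_L\Big[\exp\big\{\mathrm i\omega\hat D_i(z)+\tfrac12\omega^2V_i(z)\big\}\Big]\,\mu(d\omega).$$

This is real because $\mu$ is even. Its conditional mean given $X$ is $\bar G_i=\Pi_L[G(D_i(z))]$.

The estimator is

$$\hat T_2=N^{-1}\sum_iI_i\big(\hat P_{i,2}-\hat P_{i,2k}\,\hat G_i\big).$$

### 4.2 The extrapolation estimate

Let $\Omega_n$ be the event on which Lemma 3 and (6) hold and, for all $i$ and $l$,
$$|\tilde U_i-U_i|\le C\ell v^{-1/2},\qquad |\tilde d_{i,l}-d_{i,l}|\le C\ell2^{l/2}.$$
It depends only on $X$ and copy 1, and by (3) it has high probability. We work on $\Omega_n$ from now on. For $B$ large,

$$I_i=1\ \Longrightarrow\ |U_i|\le C\ell v^{-1/2}\ \text{ and }\ |d_{i,l}|\le C\ell2^{l/2}\text{ for all }l, \tag{9}$$

$$I_i=0\ \Longrightarrow\ \text{window }i\text{ contains a jump of modulus greater than }\ell. \tag{10}$$

For (10), note that without such a jump, (4) and Lemma 3(b) bound $|U_i|$ and all $|d_{i,l}|$ by $C\ell$.

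Call $i$ *isolated* if its window contains exactly one marked jump and $\bar g_i=1$ at the time of that jump.

**Lemma 7.** There is a constant $C_1$, independent of $\kappa$, such that on $\Omega_n$:

(a) if $I_i=1$, then $\mathbb E(\hat G_i^2\mid X)^{1/2}\preceq2^LN^{C_1\kappa}$;

(b) if $i$ is isolated, then $|\bar G_i-G(U_i)|\preceq(4/5)^LN^{C_1\kappa}$.

*Proof.* (a) Let $|z|=1/2$ and $\Xi=\hat D_i(z)-D_i(z)$. By (9), $|\operatorname{Im}D_i(z)|\le C\ell$. By (3), $\|\Xi\|_2\le C\sum_l2^{-l}2^{l/2}\le C'$. The real and imaginary parts of $\Xi$ are jointly Gaussian and centred, so

$$\mathbb E\big|\exp\{\mathrm i\omega\Xi+\tfrac12\omega^2\mathbb E\,\Xi^2\}\big|^2=\exp\{\omega^2\mathbb E|\Xi|^2\}.$$

For $|\omega|\le u$, the exponential in the definition of $\hat G_i$ therefore has conditional $L^2$ norm at most $e^{Cu\ell+Cu^2}\le N^{C_1\kappa}$. By Cauchy's formula and Minkowski's inequality, its $j$th Taylor coefficient has norm at most $2^jN^{C_1\kappa}$. Sum over $j\le L$ and integrate against $|\mu|$.

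(b) For $l\ge1$, the function $h_{i,l-1}-h_{i,l}$ vanishes on the support of $g_i$. It is the sum of two unimodal bumps, each of width $2^{1-l}$. The marked jump thus does not enter $d_{i,l}$, and (4) gives $|d_{i,l}|\le C\ell2^{-l/2}$. Here we used $2^{-L}\ge w\ge1/m$.

Since $d_{i,0}$ is real and $5/4<\sqrt2$, we get $|\operatorname{Im}D_i(z)|\le C\ell$ on $|z|=5/4$. By (8), $|G(D_i(z))|\preceq N^{C_1\kappa}$ on that circle. Cauchy's estimate for the coefficients of order greater than $L$ gives
$$|\bar G_i-G(D_i(1))|\preceq(4/5)^LN^{C_1\kappa}.$$
Finally, $D_i(1)-U_i=X^\circ[h_{i,L}]-X^\circ[g_i]=O(\ell2^{-L/2})$, and $|G'|\preceq1$ on $\mathbb R$. ∎

Since $L\asymp\log N$, we can fix $\kappa$ so that $N^{C_1\kappa}\le(5/4)^{L/2}$. The bound in (b) is then at most $(4/5)^{L/2}$, which decays like a power of $N$. The bound in (a) is at most

$$\Gamma:=\varrho^{-3/4}\le w^{-1/32}.$$

In particular, $|\bar G_i-G(U_i)|\preceq\Gamma$ whenever $I_i=1$.

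### 4.3 Proof of Proposition 6

**Step 1: the noise.** Condition on $X$ and copy 1. The mean of $\hat T_2$ is

$$N^{-1}\sum_iI_if(U_i)+N^{-1}\sum_iI_iU_i^{2k}\big(G(U_i)-\bar G_i\big). \tag{11}$$

By (9), Lemma 7(a) and the independence of copies 2 and 3, each summand of $\hat T_2$ has $L^2$ norm $\preceq v^{-k}\Gamma\le w^{-k-1}$. There are $O(N/w)$ summands, and each is independent of all but $O(1/w)$ others. The conditional standard deviation of $\hat T_2$ is therefore

$$\preceq N^{-1/2}w^{-k-2}=\varepsilon\,N^{3/2-r}w^{-13/4}.$$

This is negligible by (7).

**Step 2: the first sum in (11).** By (5), $N^{-1}\sum_i(U_i^\circ)^2-\mathrm{IV}$ is negligible. We bound $N^{-1}\sum_i|I_if(U_i)-(U_i^\circ)^2|$ over three kinds of cells.

*Cells containing a marked jump.* By (4), (8) and Lemma 3(b), the summand is at most
$$Cw\ell^2+C\sum_x(x^2\wedge u^{-2}),$$
where $x$ runs over the marked jumps in the cell. We have $x^2\wedge u^{-2}\le u^{r-2}\langle x\rangle^r$. By (1), the total is $O_P(\varepsilon w^{1-r/2}\ell^2+\varepsilon u^{r-2})$.

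*Other cells with $I_i=1$.* Here $U_i=U_i^\circ$, so the summand is $U_i^{2k}|G(U_i)|\preceq w^k$. The total is $\preceq w^{k-1}=\varepsilon w^{1/4}$.

*Other cells with $I_i=0$.* By (10) and (6), the total is at most $C/N$ times the number of jumps of modulus greater than $\ell$. This is $O_P(\varepsilon\ell^{-r})$.

Since $r>1$, the first sum in (11) equals $\mathrm{IV}+O_P(\varepsilon\ell^{r-2})$.

**Step 3: the second sum in (11).** We show that it is negligible. Only cells with $I_i=1$ matter. Those without a marked jump contribute $\preceq\Gamma w^{k-1}=\Gamma\varepsilon w^{1/4}$.

In any other cell, let $x$ be a marked jump of largest modulus in the cell. Since $|x|>\sqrt w$, (4) and Lemma 3(b) give $|U_i|\preceq|x|$. Also $|U_i|\preceq v^{-1/2}\le\sqrt N$ by (9). Hence $|U_i|\preceq\langle x\rangle$.

*Suppose $x$ is the only marked jump in the window.* Then $d_{i,0}=x+O(\ell)$, so $|x|\le C\ell$ by (9). Thus $U_i^{2k}\preceq\langle x\rangle^r$. By (1) and Lemma 7(b), the expected total contribution of isolated cells is $\preceq\varepsilon(4/5)^{L/2}$.

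If $i$ is not isolated, the jump occurs in the deterministic set $\bigcup_i\{0<\bar g_i<1\}$. This set has measure at most $C\varrho N$. The expected total contribution of these cells is $\preceq\Gamma\varrho\varepsilon=\varrho^{1/4}\varepsilon$.

*Suppose the window contains other marked jumps.* Let $x'$ be one of largest modulus among them. The jump $x$ enters $d_{i,0}$ with coefficient one, so (9) gives $|x|\le C\ell+K_0|x'|$. Hence $|U_i|\preceq1+\langle x'\rangle$. We claim that

$$U_i^{2k}\preceq v^{-(k-r)}\langle x\rangle^r\langle x'\rangle^r.$$

If $|x'|\ge1$, this follows by multiplying suitable powers of the three bounds $|U_i|\preceq v^{-1/2}$, $|U_i|\preceq\langle x\rangle$ and $|U_i|\preceq\langle x'\rangle$. If $|x'|<1$, then $|U_i|\preceq1$, so
$$U_i^{2k}\preceq\langle x\rangle^r\le w^{-r/2}\langle x\rangle^r\langle x'\rangle^r.$$
The claim follows because $k-r\ge r/2$.

Each pair of jumps is used by at most four cells. By the second bound in (1), the expected total contribution is

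$$\preceq\Gamma\varepsilon^2v^{-(k-r)}\le\Gamma\varepsilon\,w^{r-11/8}\le\varepsilon\,w^{3/32}.$$

All of these terms are negligible. Together with Steps 1 and 2, this proves Proposition 6. ∎

## 5. Lower bounds

Let $r\ge1$. The processes below have zero drift and, in the original units, jumps bounded by 1. It suffices to construct them in $\mathcal S_4^r$. Indeed, multiplying $X$ by a small constant puts it in $\mathcal S_A^r$, and this amounts to changing the constant $\eta$.

### 5.1 Reduction to one block

We build $X$ by concatenating $\lceil N\rceil$ i.i.d. paths on $[0,1]$, each starting at 0, and restricting to $[0,N]$. For a path $x$, put
$$Sx=(x_{1/m},x_{2/m},\dots,x_1)\in\mathbb R^m.$$
The *block observation* is $Sx+e$. The first $m-1$ coordinates of $e$ are independent $N(0,\sigma^2m)$, and the last is zero. The actual data can be simulated from the block observations. So it suffices to bound the total variation distance between the joint laws of the block observations.

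Let $W$ be a Brownian motion with filtration $(\mathcal F_t)$. Let $\Sigma$ be the covariance matrix of $SW+e$, and let $\Sigma_0\le\Sigma$ be that of $S(W-W_{\cdot\wedge1/2})+e$. Both are nonsingular. Recall that if $\Sigma'=BB^\top$, then $|\Sigma'^{-1/2}Bz|\le|z|$.

Write $x_t=x_1(2t-1)_++x'_t$, so that $x'_1=0$. Assign the first part to the Brownian motion and the second to the noise. This gives

$$|\Sigma^{-1/2}Sx|\le|\Sigma_0^{-1/2}Sx|\le C_2\|x\|_\infty,$$

with $C_2$ an absolute constant. Let $\mathcal G$ be a Gaussian vector with any mean and with covariance $\Sigma$ or $\Sigma_0$. Differentiating its density, and using $\|H_j\|_2=\sqrt{j!}$, we get for bounded $f$

$$\Big|\frac{d^j}{d\theta^j}\mathbb Ef(\mathcal G+\theta Sx)\Big|\le\sqrt{j!}\,(C_2\|x\|_\infty)^j\|f\|_\infty. \tag{12}$$

### 5.2 Imitating jumps by continuous martingales

**Proposition 8.** The sequence $\varepsilon\ell^{2-r}$ is a lower rate in the noise-free case for $1\le r<2$, and in the noisy case for $1\le r<3/2$.

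*Proof.* Take $s=1$ in the noise-free case, and fix $s\in(r-1,1/2)$ in the noisy case. Put $\delta=(s-r+1)/6>0$ and $\tau=N^{-1/2}$. Then

$$\varepsilon\tau^{s-1}=N^{-3\delta}. \tag{13}$$

Put $\varphi_t=\Sigma^{-1/2}S\mathbf 1_{[t,1]}$, so that $|\varphi_t|\le C_2$. The vector
$$Z=\Sigma^{-1/2}(SW+e)=\int_0^1\varphi_t\,dW_t+\Sigma^{-1/2}e$$
is standard normal. For a law $P$ of the block path, write $Pf=\mathbb E_Pf(\Sigma^{-1/2}(Sx+e))$, and let $\|f\|_2^2=\mathbb Ef(Z)^2$. Until Step 5, the test function $f$ is smooth and bounded, with bounded derivatives.

Let $\Theta$ be the set of $t\in[1/4,1/2)$ for which $mt$ has fractional part at least $1/4$. Then $|\Theta|\ge1/8$. The set $\Theta$ is a finite union of intervals, and $\varphi_t$ is constant on each.

**Step 1: a spectral bound.** Fix $t\in\Theta$. Define $T:L^2[0,t]\to\mathbb R^m$ by $Tg=\int_0^t\varphi_{t'}g(t')\,dt'$. Then $TT^*\le I$. Take an orthonormal eigenbasis $(\mathbf e_j)$ of $TT^*$, with eigenvalues $\lambda_j^2\in[0,1]$. Let $\phi_j$ and $Z_j$ be the coordinates of $\varphi_t$ and $Z$ in this basis. We claim that $\phi_j=0$ whenever $\lambda_j=0$, and that

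$$\sum_{j:\lambda_j>0}\phi_j^2\lambda_j^{-2s}\le C_s. \tag{14}$$

Without noise, $m=1$, $\phi_1^2=1$ and $\lambda_1^2=t\ge1/4$, so the claim is clear.

With noise, let $0<h\le1/4$. The interval $[t-h,t)$ contains no grid point if $h<1/(4m)$. Otherwise it contains at most $mh+1\le5mh$ grid points. Hence $|\varphi_t-\varphi_{t'}|^2\le5h/\sigma^2$ for $t'\in[t-h,t]$. The function $g=h^{-1}\mathbf 1_{[t-h,t]}$ therefore satisfies
$$|\varphi_t-Tg|\le C\sqrt h,\qquad\|g\|=h^{-1/2}.$$
For $0<\lambda\le1$, project onto the eigenvectors with $\lambda_j\le\lambda$ and take $h=\lambda/4$. This gives

$$\Big(\sum_{\lambda_j\le\lambda}\phi_j^2\Big)^{1/2}\le C\sqrt h+\lambda h^{-1/2}\le C'\sqrt\lambda .$$

Since $s<1/2$, summing over dyadic $\lambda$ proves the claim.

**Step 2: representing a shift by the past.** For $\lambda_j>0$, put $\zeta_j=\lambda_j^{-1}\int_0^tT^*\mathbf e_j\,dW$. These variables are i.i.d. standard normal and $\mathcal F_t$-measurable, and $\operatorname{Cov}(\zeta_j,Z_i)=\lambda_j\mathbf 1\{i=j\}$. For multi-indices $\beta$ supported on $\{j:\lambda_j>0\}$, it follows that
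$$\mathbb E(H_\beta(\zeta)\mid Z)=\lambda^\beta H_\beta(Z).$$

For $x\in\mathbb R$, the likelihood ratio of $Z+x\varphi_t$ with respect to $Z$ is $\sum_\beta x^{|\beta|}\phi^\beta H_\beta(Z)/\beta!$. It therefore equals $\mathbb E(\Psi_{t,x}\mid Z)+R_{t,x}$, where

$$\Psi_{t,x}=\sum_{\lambda^\beta>\tau}\frac{x^{|\beta|}\phi^\beta}{\beta!\,\lambda^\beta}H_\beta(\zeta),\qquad R_{t,x}=\sum_{\lambda^\beta\le\tau}\frac{x^{|\beta|}\phi^\beta}{\beta!}H_\beta(Z).$$

By (14) and the multinomial theorem, the parts of degree $j$ of these two series have $L^2$ norms at most

$$\tau^{s-1}\frac{(C_sx^2)^{j/2}}{\sqrt{j!}}\qquad\text{and}\qquad\tau^{s}\frac{(C_sx^2)^{j/2}}{\sqrt{j!}},$$

respectively. We use three standard facts.

* On Gaussian chaos of degree $j$, $\|\cdot\|_p\le(p-1)^{j/2}\|\cdot\|_2$ for $p\ge2$ [6, Theorem 5.10].
* On the same space, the Gaussian adjoint of the directional derivative $\partial_\varphi^2$ has norm at most $(j+2)|\varphi|^2$.
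* By Cauchy–Schwarz, $\sum_j(j+2)b^j/\sqrt{j!}\le Ce^{b^2}$ for $b\ge0$.

They give $\|\Psi_{t,x}\|_p\le C\tau^{s-1}e^{pC_sx^2}$ and

$$\big|\mathbb E\,\partial_{\varphi_t}^2f(Z+x\varphi_t)-\mathbb E[\Psi_{t,x}\,\partial_{\varphi_t}^2f(Z)]\big|\le C\tau^se^{C_sx^2}\|f\|_2. \tag{15}$$

Also $\mathbb E\Psi_{t,x}=1$. On each interval of $\Theta$ we use, for all $t$, the variable $\Psi_{t,x}$ constructed at the left endpoint. This is legitimate because $\varphi_t$ is constant on the interval.

Fix $p\ge\max(2,3/\delta)$. Let $a=\kappa\ell$, where $\kappa>0$ is so small that $pC_s\kappa^2<\delta$. Put

$$\Psi_t=\tfrac12\int_{-a}^a(a-|x|)\Psi_{t,x}\,dx,\qquad\Lambda=\tau^{s-1}N^{2\delta}\le N.$$

Then $\|\Psi_t\|_p\le\Lambda N^{-\delta}$, and consequently

$$\mathbb E\Psi_t=a^2/2,\qquad\mathbb E\big[|\Psi_t|\mathbf 1\{|\Psi_t|>\Lambda\}\big]\le\Lambda N^{-p\delta}\le N^{-2}. \tag{16}$$

**Step 3: the law with a jump.** Let $Q_0$ be Wiener measure, and put $q=\varepsilon a^{-r}$. Define a law $J$ as follows. Start from $W$. Independently, with probability $q|\Theta|$, add one jump of size $\pm a$, with a fair sign and at a uniform time in $\Theta$. For any direction $\varphi$,

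$$\tfrac12\big[f(z+a\varphi)+f(z-a\varphi)\big]-f(z)=\tfrac12\int_{-a}^a(a-|x|)\,\partial_\varphi^2f(z+x\varphi)\,dx.$$

Combining this with (15) and (13) gives

$$Jf-Q_0f=q\int_\Theta\mathbb E[\Psi_t\,\partial_{\varphi_t}^2f(Z)]\,dt+O\big(N^{-1/2-2\delta}\|f\|_2\big). \tag{17}$$

**Step 4: continuous laws and cancelling weights.** The process
$$\psi_t=\Lambda^{-1}\Psi_t\mathbf 1\{|\Psi_t|\le\Lambda\}\mathbf 1_\Theta(t)$$
is simple, adapted and bounded by 1. Let $Q_\theta$ be the law of $\int_0^\cdot(1+\theta\psi_t)\,dW_t$, and put $\Phi(\theta)=Q_\theta f$.

The path $\int_0^\cdot\psi\,dW$ is $\mathcal F_{1/2}$-measurable, and its supremum has bounded moments of every order. Conditioning on $\mathcal F_{1/2}$ and applying (12) gives $|\Phi^{(j)}|\le C_j\|f\|_\infty$. Gaussian integration by parts in the increment of $W$ over each interval of $\Theta$ gives

$$\Phi'(0)=\int_\Theta\mathbb E[\psi_t\,\partial_{\varphi_t}^2f(Z)]\,dt.$$

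Now set $\theta=q\Lambda$. By (13), $\theta\le N^{-\delta}$. Fix an integer $k\ge\max(2,2/\delta)$, and solve the Vandermonde system

$$\sum_{j=0}^k\alpha_j\,j^i=\mathbf 1\{i=1\},\qquad i=0,\dots,k. \tag{18}$$

Taylor's formula gives $\sum_j\alpha_j\Phi(j\theta)=\theta\Phi'(0)+O(N^{-2}\|f\|_\infty)$. By (12),
$$|\mathbb E(\partial_{\varphi_t}^2f(Z)\mid\mathcal F_{1/2})|\le C\|f\|_\infty.$$
So, by (16), $\theta\Phi'(0)$ differs from the main term of (17) by $O(N^{-2}\|f\|_\infty)$.

Let $\bar\alpha=\sum_j\alpha_j^+=\sum_j\alpha_j^-$, and define the probability laws

$$P_1=\frac{J+\sum_j\alpha_j^-Q_{j\theta}}{1+\bar\alpha},\qquad P_0=\frac{Q_0+\sum_j\alpha_j^+Q_{j\theta}}{1+\bar\alpha}.$$

We have shown that

$$|P_1f-P_0f|\le CN^{-1/2-2\delta}\|f\|_2+CN^{-2}\|f\|_\infty. \tag{19}$$

**Step 5: the two models cannot be distinguished.** The standardized block observation has densities $p_0,p_1$ under $P_0,P_1$. By mollification, (19) extends to bounded measurable $f$. Take
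$$f=\frac{p_1-p_0}{p_1+p_0},\qquad \mathcal D=\int\frac{(p_1-p_0)^2}{p_1+p_0}.$$
Since $P_0\ge Q_0/(1+\bar\alpha)$, we have $\|f\|_2^2\le(1+\bar\alpha)\mathcal D$. Thus (19) reads
$$\mathcal D\le CN^{-1/2-2\delta}\sqrt{\mathcal D}+CN^{-2},$$
so $\mathcal D=o(1/N)$. The squared Hellinger distance is at most $\mathcal D$. Hence the total variation distance between the laws of $\lceil N\rceil$ independent block observations tends to zero.

**Step 6: admissibility and separation.** Reveal the mixture component of each block, in the filtration, at the start of that block. The resulting processes have zero drift, and $c_t\le(1+k\theta)^2\le2$. Their jump intensity is at most $q/(1-q)\le2q$, so $\int|x|^rF_t(dx)\le2\varepsilon$. Both therefore lie in $\mathcal S_4^r$.

Under $J$ and $Q_0$, $\int_0^1c_t\,dt=1$. By (18) and (16), the means of $\int_0^1c_t\,dt$ in the two block models differ by

$$\frac{\sum_j\alpha_j\,\mathbb E\int_0^1(1+j\theta\psi_t)^2dt}{1+\bar\alpha}=\frac{2\theta\int_0^1\mathbb E\psi_t\,dt}{1+\bar\alpha}=\frac{qa^2|\Theta|+O(N^{-2})}{1+\bar\alpha}\asymp\varepsilon\ell^{2-r}.$$

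In each model, $\mathrm{IV}$ lies within $O_P(N^{-1/2})$ of the corresponding mean. For $r\ge1$ we have $N^{-1/2}=o(\varepsilon\ell^{2-r})$. Step 5 and the two-point testing argument complete the proof. ∎

The volatility in this construction stays within $O(N^{-\delta})$ of a constant. So the lower bound persists if $c_t$ is also required to be bounded away from zero.

### 5.3 A lower bound for Lévy processes that survives the noise

**Proposition 9.** In both cases and for $1\le r<2$, the sequence $\varepsilon\ell^{r-2}$ is a lower rate, already over Lévy processes.

*Proof.* Let $K$ be an even integer in $[\log N,\log N+2]$. Put $a=\kappa\ell$ and $h=a/K$, with $\kappa>0$ small. Let $T_K$ be the Chebyshev polynomial. The zeros of $T_K(x/a)$ are

$$x=\pm a\sin\frac{(2j-1)\pi}{2K},\qquad j=1,\dots,K/2,$$

and they satisfy $|x|\ge(2j-1)h$. Let $\alpha_x$ be the Lagrange weights for evaluating a polynomial at 0 from its values at these nodes. Since $|T_K(0)|=1$, and $|T_K'|\ge K$ at the zeros of $T_K$, we have $|\alpha_x|\le h/|x|$.

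The symmetric signed measure $\nu=\sum_x\alpha_xx^{-2}\delta_x$ therefore satisfies

$$\int x^i\,d\nu=\mathbf 1\{i=2\}\quad(1\le i\le K+1),\qquad\int|x|^r\,d|\nu|\le C_rh^{r-2},\qquad|\nu|(\mathbb R)\le Ch^{-2},$$

where $C_r=2\sum_{j\ge1}(2j-1)^{r-3}<\infty$.

Put $\Delta=\varepsilon h^{2-r}/C_r\asymp\varepsilon\ell^{r-2}$. Define two processes independent of $W$:

* $V^0$ is compound Poisson with Lévy measure $\Delta\nu^+$;
* $V^1$ is the independent sum of a Brownian motion of variance $\Delta$ and a compound Poisson process with Lévy measure $\Delta\nu^-$.

Then $W+V^0$ and $W+V^1$ lie in $\mathcal S_4^r$, and their integrated volatilities differ by $\Delta$.

The Lévy processes $V^0$ and $V^1$ have the same cumulants up to order $K+1$. So the vectors $SV^0$ and $SV^1$ have the same joint moments up to that order. By Taylor's formula and (12), the total variation distance between the two block observations is at most

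$$\frac{C_2^K}{\sqrt{K!}}\big(\mathbb E\|V^0\|_\infty^K+\mathbb E\|V^1\|_\infty^K\big), \tag{20}$$

where the suprema are over $[0,1]$.

For either process, the number $\mathcal N$ of jumps in a block is Poisson. Its mean is at most $C\varepsilon h^{-r}\le N^{-c}$, with $c=(2-r)/4$. Hence $\mathbb Ee^{c\mathcal N\log N}\le e$, and so $\mathbb E\mathcal N^K\le e(2/c)^K$. Each jump has modulus at most $a\le\kappa\sqrt K$. The supremum of the Brownian part of $V^1$ has $L^K$ norm at most $C\sqrt{\Delta K}$.

Since $K!\ge(K/e)^K$, the quantity (20) is at most $(C(\kappa+\sqrt\Delta))^K$, with $C$ independent of $\kappa$. For small $\kappa$ this is at most $N^{-2}$. Summing over the blocks, the total variation distance between the two models tends to zero. ∎

## 6. Proofs of the main statements

**Proof of Theorem 1.** Propositions 5 and 6 give all the upper rates. Propositions 8 and 9 give the lower rates for $r\ge1$. For $r<1$, the lower rate $N^{-1/2}$ already holds for Brownian motion with unknown constant variance. That model is locally asymptotically normal at rate $N^{-1/2}$, with or without Gaussian noise [4]. ∎

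**Proof of Corollary 2.** Suppose $O(n)$ observation times are each moved by $O(1/n)$. Let $\mathcal R$ be the sum of the squared changes in the sampled values of the processes. Because the jumps are bounded, $\mathbb E\mathcal R\le C$. Given the processes, the likelihood ratio between the old and the new observations has second moment $e^{\mathcal R/\eta^2}$. So for every event $E$ determined by the processes and the data, and every $K>0$,

$$P_{\rm new}(E)\le C/K+e^{K/(2\eta^2)}P_{\rm old}(E)^{1/2}.$$

The same holds with "old" and "new" exchanged. Such a move therefore preserves uniform $O_P$ and $o_P$ error bounds.

For the upper bounds, take a regular grid with $\lfloor n/(2D)\rfloor$ steps. For each component, keep the next tick at or after each grid point, and move it to that grid point. This yields regular noisy samples of $X^1\pm X^2$, and these processes lie in $\mathcal S^r_{A'}$ for some $A'=A'(A)$. Apply Theorem 1 to both and use polarization.

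For the lower bounds, take $X^1=X^2=X$. Move the observation times of both components to distinct points of a sufficiently fine regular grid with mesh of order $1/n$. If a claimed lower rate $\rho_n$ failed, some estimators would have error uniformly $o_P(\rho_n)$ along a subsequence. The same would then hold on the regular grid. This contradicts Theorem 1, whose lower bounds use only jumps bounded by 1. ∎
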